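\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\io}{\int_\Omega}
\newcommand{\iq}{\iint_{Q_T}}
\newcommand{\Pk}{\mathcal P_k}

\begin{document}
\title[Chemotaxis-Navier-Stokes system]
{A short proof of global weak solvability for the three-dimensional
chemotaxis-Navier-Stokes system with nonlinear diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the system
\[
\begin{cases}
n_t+u\cdot\nabla n=\nabla\cdot(D(n)\nabla n)-\nabla\cdot(n\chi(c)\nabla c),\\
c_t+u\cdot\nabla c=\Delta c-nf(c),\\
u_t+\kappa(u\cdot\nabla)u=\Delta u+\nabla P+n\nabla\Phi,\qquad\nabla\cdot u=0,
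\end{cases}
\]
in a bounded convex domain of $\mathbb R^3$, with $D(s)$ comparable to $s^{m-1}$. We give a short proof of the theorem stated by Zhang and Li that global weak solutions exist for all $m\geq\frac23$. Only the $L^2$ theory of linear parabolic equations is needed to solve the regularized problems. The proof includes the endpoint $m=\frac23$, where the original argument has a known gap.
\end{abstract}
\maketitle

\section{Introduction}
Aerobic bacteria suspended in water swim towards oxygen and consume it. Their weight sets the water in motion, and the flow in turn carries both cells and oxygen. Tuval et al.\ \cite{Tuval} modelled this interaction by a chemotaxis system coupled to the Navier-Stokes equations. With the density-dependent cell diffusion of \cite{DiFrancesco}, the model is
\begin{equation}\label{CNS}
\begin{cases}
n_t+u\cdot\nabla n=\nabla\cdot(D(n)\nabla n)-\nabla\cdot(n\chi(c)\nabla c),&x\in\Omega,\ t>0,\\
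c_t+u\cdot\nabla c=\Delta c-nf(c),&x\in\Omega,\ t>0,\\
u_t+\kappa(u\cdot\nabla)u=\Delta u+\nabla P+n\nabla\Phi,&x\in\Omega,\ t>0,\\
\nabla\cdot u=0,&x\in\Omega,\ t>0.
\end{cases}
\end{equation}
Here $n$ is the cell density, $c$ the oxygen concentration, $u$ the velocity and $P$ the pressure. The sensitivity $\chi$, the consumption rate $f$, the potential $\Phi$ and the number $\kappa$ are given.

For linear diffusion, the energy functional behind most large-data results goes back to Duan, Lorz and Markowich \cite{DLM}. In bounded convex domains, Winkler obtained global classical solutions in two dimensions, and global weak solutions in three dimensions, first for $\kappa=0$ \cite{W12} and then with fluid convection \cite{W16}. For $D(s)=ms^{m-1}$ in three dimensions, Tao and Winkler \cite{TW} treated $\kappa=0$ with $m>\frac87$, and Vorotnikov \cite{Vor} treated the full system with $m>\frac43$.

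Zhang and Li \cite{ZL} stated global weak solvability for all $m\geq\frac23$. They construct classical solutions of regularized problems, extend them in time by $L^p$ estimates, semigroup estimates and Moser iteration, and use a further bootstrap for $m>2$. Mizukami \cite{Miz} observed that their use of Young's inequality fails at $m=\frac23$, and pointed out other gaps. He gave a corrected proof along the same lines for $m>\frac23$, assuming $f\in C^2$, $\Phi\in C^{1+\beta}(\bar\Omega)$ and, if $m>2$, $n_0\in L^{m-1}(\Omega)$. His result also allows nonconvex domains and logistic terms. The purpose of this paper is to prove the full statement of \cite{ZL} by a simpler argument.

We supplement \eqref{CNS} with
\begin{equation}\label{IBC}
D(n)\frac{\partial n}{\partial\nu}=\frac{\partial c}{\partial\nu}=0,\quad u=0\quad\text{on }\partial\Omega,\qquad (n,c,u)|_{t=0}=(n_0,c_0,u_0),
\end{equation}
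where
\begin{equation}\label{data}
0\leq n_0\in L\log L(\Omega),\qquad 0\leq c_0\in L^\infty(\Omega),\quad\sqrt{c_0}\in W^{1,2}(\Omega),\qquad u_0\in L^2_\sigma(\Omega).
\end{equation}
For some $m\geq\frac23$ and $D_2\geq D_1>0$, the coefficients are assumed to satisfy
\begin{gather}
D\in C((0,\infty)),\qquad D_1s^{m-1}\leq D(s)\leq D_2s^{m-1}\quad\text{for }s>0,\label{HD}\\
0<\chi\in C^2([0,\infty)),\quad f\in C^1([0,\infty)),\quad f(0)=0,\quad f>0\text{ on }(0,\infty),\quad\Phi\in W^{1,\infty}(\Omega),\label{Hf}\\
\Big(\frac f\chi\Big)'>0,\qquad\Big(\frac f\chi\Big)''\leq0,\qquad(\chi f)'\geq0\qquad\text{on }[0,\infty).\label{Hg}
\end{gather}

\begin{thm}\label{main}
Let $\Omega\subset\mathbb R^3$ be a smoothly bounded convex domain, let $\kappa\in\mathbb R$, and assume \eqref{data}--\eqref{Hg}. Then \eqref{CNS}--\eqref{IBC} has a global weak solution, in the sense of Definition~\ref{weak}, with
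\[
n^{\frac m2}\in L^2_{loc}([0,\infty);W^{1,2}(\Omega))\quad\text{and}\quad c^{\frac14}\in L^4_{loc}([0,\infty);W^{1,4}(\Omega)).
\]
\end{thm}

\begin{rem}
(i) This is \cite[Theorem 1.1]{ZL} without two of its hypotheses, namely $n_0>0$ and $D\in C^{1+\gamma}_{loc}$. We know of no earlier complete proof for $m=\frac23$.

(ii) There are three simplifications. First, we switch off the chemotactic drift at both ends of $[\frac1k,k]$. This confines the regularized density to that interval, so $D$ needs no modification and one application of Schauder's theorem gives a solution on $(0,k)$. Second, we subtract $\io n\Phi$ from the kinetic energy. The fluid is then controlled by the $L^1$ norm of the cell flux, which is sublinear in the entropy dissipation. Third, one bounded function of $n$ gives compactness for every $m$. The endpoint costs only one more test function, $c$.

(iii) Several ingredients are borrowed. The energy in Section 3 and the pairing of $nF'(n)$ with $F(n)$ come from \cite{DLM,W12,W16}, and a cut-off at large densities is used in \cite{W18}. For $D=\chi=1$, truncations, a fixed point argument and a square-root variable for $c$ are combined in \cite{BGP} and the work cited there. Lemma~\ref{hess} is a variant of inequalities in \cite{W12,BGP}. The potential energy $\io n\Phi$ appears in \cite{DLM,HKY}. For multiplicative functionals of $n$ and $c$, and for space-time bounds on $n^2c$ in related models, see \cite{W22,ZZL}.
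\end{rem}

Section 2 solves the regularized problems, and Section 3 proves the energy inequality. Section 4 turns it into uniform estimates. We pass to the limit in Section 5.

{\it Notations.} We write $Q_T=\Omega\times(0,T)$, $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, and
\[
M=\|c_0\|_\infty+1,\qquad p=m+\tfrac23,\qquad g=f/\chi,\qquad h(s)=s\ln s-s+1\geq0.
\]
On $[0,M]$, both $\chi$ and $g'$ lie between positive constants, so $f(s)$ and $g(s)$ are comparable to $s$. The space $L^2_\sigma(\Omega)$ is the closure of the solenoidal test fields, and $W^{1,2}_{0,\sigma}=W_0^{1,2}\cap L^2_\sigma$. Let $A$ be the Stokes operator, with domain $V=W^{2,2}\cap W^{1,2}_{0,\sigma}$. Let $\Pk$ be the orthogonal projection of $L^2(\Omega)^3$ onto the span of its first $k$ eigenfunctions, which are smooth on $\bar\Omega$. The $\Pk$ are uniformly bounded on $V$ and converge strongly there to the identity (see \cite{Sohr} for the Stokes operator). We use the Aubin-Lions lemma in the form of \cite[Corollary 4]{Simon}: if $E_0\Subset E\hookrightarrow E_1$ are Banach spaces, then a family bounded in $L^2(0,T;E_0)$, with time derivatives bounded in $L^1(0,T;E_1)$, is precompact in $L^2(0,T;E)$.

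\section{Regularized problem}
For an integer $k\geq2$, let $\tau_k(s)=\min\{\max\{s,\frac1k\},k\}$. Choose a continuous $\zeta_k:[\frac1k,k]\to[0,1]$ which vanishes at both endpoints and equals $1$ on $[\frac2k,\frac k2]$. Put $F_k(s)=1+\int_1^s\zeta_k$. Then
\begin{equation}\label{F}
0\leq F_k'\leq1,\qquad F_k'(\tfrac1k)=F_k'(k)=0,\qquad\tfrac s2\leq F_k(s)\leq2s,\qquad F_k(s)=s\ \text{ on }[\tfrac2k,\tfrac k2].
\end{equation}
We look for $(n,c,u)$ on $Q_k$, with $u=\Pk u$, such that
\begin{equation}\label{R}
\begin{cases}
n_t+u\cdot\nabla n=\nabla\cdot J,\qquad J:=D(n)\nabla n-nF_k'(n)\chi(c)\nabla c,\\
c_t+u\cdot\nabla c=\Delta c-F_k(n)f(c),\\
u_t+Au=\Pk\big(n\nabla\Phi-\kappa(u\cdot\nabla)u\big),\\
J\cdot\nu=\partial_\nu c=0\ \text{ on }\partial\Omega,\qquad(n,c,u)|_{t=0}=(\tau_k(n_0),\,c_0+\frac1k,\,\Pk u_0).
\end{cases}
\end{equation}
The first equation and its boundary condition mean that, for a.e.\ $t$,
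\begin{equation}\label{test}
\langle n_t,\varphi\rangle=\io(nu-J)\cdot\nabla\varphi\qquad\text{for all }\varphi\in W^{1,2}(\Omega).
\end{equation}

We recall the linear theory that we need (see \cite[Chapter III]{LSU} and \cite{LM}). Set
\[
\mathcal W_1=L^2(0,k;W^{1,2})\cap W^{1,2}(0,k;(W^{1,2})^*),\qquad\mathcal W_2=L^2(0,k;W^{2,2})\cap W^{1,2}(0,k;L^2).
\]
Let $u$ be a bounded solenoidal field vanishing on $\partial\Omega$.
\begin{itemize}
\item[(a)] Let $0\leq r\in L^\infty(Q_k)$ and $0\leq c(0)\in W^{1,2}\cap L^\infty$. The Neumann problem for $c_t+u\cdot\nabla c=\Delta c-rc$ has a unique solution in $\mathcal W_2$, and $e^{-t\sup r}\inf c(0)\leq c\leq\sup c(0)$.
\item[(b)] Let $d$ be measurable and between two positive constants, $H\in L^2(Q_k)^3$ and $w(0)\in L^2$. The no-flux problem for $w_t+u\cdot\nabla w=\nabla\cdot(d\nabla w-H)$ has a unique weak solution in $\mathcal W_1$.
\end{itemize}
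In both cases the norm of the solution is controlled by the stated bounds on the data. The usual chain and product rules in time hold in these spaces, and they justify all the testing below.

\begin{lem}\label{exist}
Problem \eqref{R} has a solution with $n\in\mathcal W_1$, $c\in\mathcal W_2$ and $u$ Lipschitz in time, such that
\begin{equation}\label{basic}
\tfrac1k\leq n\leq k,\qquad0<\inf_{Q_k}c\leq c\leq M,\qquad\io n(t)\leq\io n_0+|\Omega|.
\end{equation}
\end{lem}
\begin{proof}
Let $\mathcal K$ be the closed convex set of all $(\tilde n,\tilde c)\in L^2(Q_k)^2$ with $\frac1k\leq\tilde n\leq k$ and $0\leq\tilde c\leq M$. Given such a pair, we solve three problems in turn, with the initial data of \eqref{R}.

First, let $u$ solve the third equation of \eqref{R} with $\tilde n$ in place of $n$. This is an ordinary differential equation. Testing it by $u$ removes the quadratic term, so $u$ exists on $[0,k]$ and is bounded and Lipschitz, uniformly over $\mathcal K$. Next, let $c$ solve (a) with $r=F_k(\tilde n)f(\tilde c)/\tilde c$, where $f(s)/s$ is extended continuously to $s=0$. Finally, let $w$ solve (b) with $d=D(\tilde n)$, $H=\tilde nF_k'(\tilde n)\chi(c)\nabla c$ and $w(0)=\tau_k(n_0)$. Put $S(\tilde n,\tilde c)=(\tau_k(w),c)\in\mathcal K$.

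The pairs $(w,c)$ are bounded in $\mathcal W_1\times\mathcal W_2$, so $S(\mathcal K)$ is precompact. To see that $S$ is continuous, let $(\tilde n_j,\tilde c_j)$ converge in $\mathcal K$. Any subsequence has a further subsequence along which $u_j$ converges uniformly, $(\tilde n_j,\tilde c_j)$ converges a.e., and $(w_j,c_j)$ converges weakly in $\mathcal W_1\times\mathcal W_2$, in $L^2$ and a.e. All coefficients then converge boundedly a.e., so the limit solves the three problems for the limiting pair. Their solutions are unique, and continuity follows.

By Schauder's theorem, $S$ has a fixed point $(n,c)$, with $n=\tau_k(w)$. By \eqref{F}, $H$ vanishes wherever $w\neq n$. Testing the equation for $w$ by $w-\tau_k(w)$ therefore gives $\frac d{dt}\io(w-\tau_k(w))^2\leq0$. Hence $w=n$, and \eqref{R} holds. The bounds on $c$ come from (a), and the mass bound from \eqref{test} with $\varphi=1$.
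\end{proof}

\section{An energy-type inequality}
In this section and the next, we fix $T>0$ and take $k\geq\max\{2,T\}$. We let $(n,c,u)$ be the solution from Lemma~\ref{exist} and write $F=F_k$. Constants $C$ may depend on $T$ and the data, but not on $k$. Set
\[
z=\int_0^c\frac{ds}{\sqrt{g(s)}},\qquad a=\frac{g'(c)}{2\sqrt{g(c)}},\qquad b=\sqrt{\chi(c)f(c)}.
\]
The inequality $\|\nabla c\|_4^2\leq C\|c\|_\infty\|c\|_{W^{2,2}}$ and \eqref{basic} show that $z\in\mathcal W_2$. Moreover, $\partial_\nu z=0$ and
\begin{equation}\label{z}
z_t+u\cdot\nabla z=\Delta z+a|\nabla z|^2-F(n)b,\qquad\Delta z+a|\nabla z|^2=\frac{\Delta c}{\sqrt{g(c)}}.
\end{equation}
The first lemma shows that testing this equation by $-\Delta z$ is coercive.

\begin{lem}\label{hess}
For a.e.\ $t$,
\begin{equation}\label{coercive}
I:=\io\Delta z\,\big(\Delta z+a|\nabla z|^2\big)\geq\frac15\io\big(3|\Delta z|^2+a^2|\nabla z|^4\big).
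\end{equation}
\end{lem}
\begin{proof}
Both sides involve only $g$ and $g'$ on the range of $c$, which is a compact subset of $(0,\infty)$. Mollification preserves concavity, so we may assume that $g$ is smooth. Then $\nabla a=(\frac12g''(c)-a^2)\nabla z$, and hence $\nabla a\cdot\nabla z\leq-a^2|\nabla z|^2$. The field $a|\nabla z|^2\nabla z$ lies in $W^{1,1}(\Omega)$ and has zero normal trace. Integrating its divergence gives
\[
\io a|\nabla z|^2\Delta z\geq\io a^2|\nabla z|^4-2\io a\,\nabla^2z:(\nabla z\otimes\nabla z).
\]
On a smooth convex domain, $\io|\Delta z|^2\geq\io|\nabla^2z|^2$ for all $z\in W^{2,2}$ with $\partial_\nu z=0$ \cite[Theorem 3.1.1.1]{Grisvard}. We add the two inequalities and use $|N|^2\geq\frac13(\operatorname{tr}N)^2$ for $3\times3$ matrices $N$. With $q=a|\nabla z|^2$, this yields
\[
I\geq\io|\nabla^2z-a\nabla z\otimes\nabla z|^2\geq\frac13\io(\Delta z-q)^2.
\]
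Therefore $5I=3I+2I\geq\io\big((\Delta z-q)^2+2\Delta z(\Delta z+q)\big)=\io(3|\Delta z|^2+q^2)$.
\end{proof}

All further estimates are expressed through the number
\[
X:=1+\iq\Big(\frac{D(n)}n|\nabla n|^2+\frac{|\Delta c|^2}c+\frac{|\nabla c|^4}{c^3}\Big),
\]
which is finite by Lemma~\ref{exist}.

\begin{lem}\label{energy}
We have
\[
\sup_{t\leq T}\io h(n(t))+X\leq C\Big(1+\iq|\nabla u|^2\Big).
\]
\end{lem}
\begin{proof}
Taking $\varphi=\ln n$ in \eqref{test} gives
\[
\frac d{dt}\io h(n)+\io\frac{D(n)}n|\nabla n|^2=\io\chi(c)\nabla F(n)\cdot\nabla c.
\]
Now test \eqref{z} by $-\Delta z$. We have $b\nabla z=\chi(c)\nabla c$, and $\nabla b\cdot\nabla z\geq0$ because $(\chi f)'\geq0$. Also $\io u\cdot\nabla|\nabla z|^2=0$. Hence
\begin{align*}
\frac12\frac d{dt}\io|\nabla z|^2+I&=-\io\nabla u:(\nabla z\otimes\nabla z)-\io\nabla\big(F(n)b\big)\cdot\nabla z\\
&\leq\io|\nabla u||\nabla z|^2-\io\chi(c)\nabla F(n)\cdot\nabla c.
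\end{align*}
On adding, the terms with $\nabla F(n)$ cancel. Since $a\geq g'(M)/(2\sqrt{g(M)})>0$, Lemma~\ref{hess} and Young's inequality give
\[
\frac d{dt}\io\Big(h(n)+\frac12|\nabla z|^2\Big)+\io\frac{D(n)}n|\nabla n|^2+\frac1{10}\io\big(|\Delta z|^2+a^2|\nabla z|^4\big)\leq C\io|\nabla u|^2.
\]
The quantity $a^2|\nabla z|^4=g'(c)^2|\nabla c|^4/(4g(c)^3)$ is comparable to $|\nabla c|^4/c^3$. By \eqref{z}, $|\Delta c|^2/c\leq C(|\Delta z|^2+a^2|\nabla z|^4)$. At $t=0$ we have $h(\tau_k(n_0))\leq h(n_0)$ and $|\nabla z|^2\leq C|\nabla\sqrt{c_0}|^2$. An integration in time completes the proof.
\end{proof}

\section{$k$-independent estimates}
We shall bound $\iq|\nabla u|^2$ by a power of $X$ smaller than one. We begin with the integrability of the density.

\begin{lem}\label{Lp}
For all $L\geq0$,
\[
\iint_{Q_T\cap\{n>L\}}n^p\leq CX\sup_{t\leq T}\Big(\int_{\{n(t)>L\}}n(t)\Big)^{\frac23}.
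\]
In particular, $\iq n^p\leq CX$.
\end{lem}
\begin{proof}
By \eqref{HD}, $v=n^{m/2}$ satisfies $\iq|\nabla v|^2\leq CX$. By the mass bound, $v(t)\leq C$ on a set of measure at least $|\Omega|/2$. The Sobolev-Poincar\'e inequality thus gives $\|v\|_6\leq C(\|\nabla v\|_2+1)$. It remains to integrate in time the H\"older inequality $\int_En^p\leq(\int_En)^{2/3}\|v\|_6^2$, with $E=\{n(t)>L\}$.
\end{proof}

\begin{lem}\label{flux}
There is $\theta=\theta(m)\in(0,1)$ such that $\iq|J|\leq CX^\theta$.
\end{lem}
\begin{proof}
For the diffusive part of $J$, \eqref{HD} and Lemma~\ref{Lp} give
\[
\iq D(n)|\nabla n|\leq CX^{\frac12}\Big(\iq n^m\Big)^{\frac12}\leq CX^{\frac12+\frac m{2p}},
\]
and $m<p$. The chemotactic part is at most $Cn|\nabla c|$, and $\iq|\nabla c|^4\leq M^3X$. If $m>\frac23$, then $p>\frac43$, and it is enough to note that
\[
\iq n|\nabla c|\leq C\|n\|_{L^p(Q_T)}\|\nabla c\|_{L^4(Q_T)}\leq CX^{\frac1p+\frac14}.
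\]

Let $m=\frac23$, so that $p=\frac43$. Take $\varphi=c$ in \eqref{test} and test the equation for $c$ by $n$. The transport terms cancel, leaving
\[
\frac d{dt}\io nc+\io nF(n)f(c)=\io n\Delta c-\io J\cdot\nabla c.
\]
Put $Y=\iq n^2c$. Since $n^2c\leq CnF(n)f(c)$ by \eqref{F}, integration in time and H\"older's inequality give
\begin{align*}
Y&\leq C+C\iq n\big(|\Delta c|+|\nabla c|^2\big)+C\iq D(n)|\nabla n||\nabla c|\\
&\leq C+CY^{\frac12}X^{\frac12}+CX^{\frac12}\Big(\iq n^{\frac43}\Big)^{\frac14}X^{\frac14}\leq CY^{\frac12}X^{\frac12}+CX.
\end{align*}
Hence $Y\leq CX$, and
\[
\iq n|\nabla c|\leq Y^{\frac12}\Big(\iq\frac{|\nabla c|^4}{c^3}\Big)^{\frac14}\Big(\iq c\Big)^{\frac14}\leq CX^{\frac34}.\qedhere
\]
\end{proof}

The potential energy now closes the estimates.

\begin{lem}\label{bounds}
We have
\[
X+\sup_{t\leq T}\io\big(h(n(t))+|u(t)|^2\big)+\iq\big(|\nabla u|^2+n^p\big)\leq C.
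\]
\end{lem}
\begin{proof}
Test the equation for $u$ by $u$, and subtract \eqref{test} with $\varphi=\Phi$. The term $\io nu\cdot\nabla\Phi$ cancels:
\[
\frac d{dt}\io\Big(\frac12|u|^2-n\Phi\Big)+\io|\nabla u|^2=\io J\cdot\nabla\Phi.
\]
The mass bound gives $|\io n\Phi|\leq C$. By Lemma~\ref{flux}, therefore,
\[
\sup_{t\leq T}\io|u(t)|^2+\iq|\nabla u|^2\leq CX^\theta.
\]
Lemma~\ref{energy} now yields $X\leq CX^\theta$. Since $X$ is finite and $\theta<1$, we get $X\leq C$. The remaining bounds follow from Lemmas~\ref{energy} and~\ref{Lp}.
\end{proof}

\section{Global weak solutions for \eqref{CNS}--\eqref{IBC}}
We use the solution concept of \cite[Definition 6.1]{ZL}, with the time derivatives placed on the test functions. As usual, $D(n)\nabla n$ stands for $\nabla B(n)$, where $B(s)=\int_0^sD$; see also Remark~\ref{product}.

\begin{defn}\label{weak}
A triple $(n,c,u)$ with $n,c\geq0$ and $\nabla\cdot u=0$ is a {\it global weak solution} of \eqref{CNS}--\eqref{IBC} if the following holds for every $T>0$. We have $c\in L^1(0,T;W^{1,1})$ and $u\in L^1(0,T;W^{1,1}_0)$. The quantities $n$, $B(n)$, $D(n)\nabla n$, $n\chi(c)\nabla c$, $nu$, $nf(c)$, $cu$ and $u\otimes u$ are integrable on $Q_T$. Finally,
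\begin{align*}
-\iq n\,\partial_t\phi_1-\io n_0\phi_1(0)&=\iq\big(nu-D(n)\nabla n+n\chi(c)\nabla c\big)\cdot\nabla\phi_1,\\
-\iq c\,\partial_t\phi_2-\io c_0\phi_2(0)&=\iq(cu-\nabla c)\cdot\nabla\phi_2-\iq nf(c)\phi_2,\\
-\iq u\cdot\partial_t\phi_3-\io u_0\cdot\phi_3(0)&=\iq(\kappa u\otimes u-\nabla u):\nabla\phi_3+\iq n\nabla\Phi\cdot\phi_3
\end{align*}
for all $\phi_1,\phi_2\in C_0^\infty(\bar\Omega\times[0,T))$ and all solenoidal $\phi_3\in C_0^\infty(\Omega\times[0,T))^3$.
\end{defn}

From now on, $(n_k,c_k,u_k)$ denotes the solution from Lemma~\ref{exist}, and $J_k$ its flux.

\begin{lem}\label{compact}
Along a subsequence, $(n_k,c_k,u_k)\to(n,c,u)$ a.e.\ in $\Omega\times(0,\infty)$, and for every $T>0$,
\[
n_k\to n\ \text{ in }L^p(Q_T)\cap L^2(0,T;L^{\frac65}(\Omega)),\qquad u_k\to u\ \text{ in }L^2(0,T;L^4(\Omega)).
\]
\end{lem}
\begin{proof}
Let $G(s)=\int_0^s\sigma^me^{-\sigma}d\sigma$, which is bounded and strictly increasing. For $\varphi\in W^{1,4}(\Omega)\subset L^\infty(\Omega)$, testing \eqref{test} by $G'(n_k)\varphi$ gives
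\[
\frac d{dt}\io G(n_k)\varphi=\io\big(G(n_k)u_k-G'(n_k)J_k\big)\cdot\nabla\varphi-\io G''(n_k)(\nabla n_k\cdot J_k)\,\varphi.
\]
The function $W_k=(D(n_k)/n_k)^{1/2}|\nabla n_k|+|\nabla c_k|$ is bounded in $L^2(Q_T)$ by Lemma~\ref{bounds}. By \eqref{HD}, $|\nabla n_k|\leq Cn_k^{1-m/2}W_k$ and $|J_k|\leq C(n_k^{m/2}+n_k)W_k$. Since $|G''(s)|\leq(m+s)s^{m-1}e^{-s}$, it follows that
\[
|\nabla G(n_k)|+|G'(n_k)J_k|\leq CW_k,\qquad|G''(n_k)\nabla n_k\cdot J_k|\leq CW_k^2.
\]
Thus $G(n_k)$ is bounded in $L^2(0,T;W^{1,2})$, with time derivative bounded in $L^1(0,T;(W^{1,4})^*)$. The same is true of $c_k$, because each term in its equation is bounded in $L^1(Q_T)$. Next, $u_k$ is bounded in $L^2(0,T;W^{1,2}_{0,\sigma})$. Testing its equation by $\Pk\phi$, with $\phi\in V\subset L^\infty$, gives
\[
\|\partial_tu_k\|_{V^*}\leq C\big(\|\nabla u_k\|_2+\|u_k\|_4^2+\|n_k\|_1\big),
\]
and the right-hand side is bounded in $L^1(0,T)$.

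By the Aubin-Lions lemma and a diagonal argument in $T$, there is a subsequence along which $G(n_k)$, $c_k$ and $u_k$ converge a.e., and $u_k$ converges in $L^2(0,T;L^4)$ for every $T$. Hence $n_k\to n$ a.e., and $\|n(t)\|_1\leq C$ for a.e.\ $t$ by Fatou's lemma.

For $L>e$, the bound on $\io h(n_k)$ gives $\int_{\{n_k(t)>L\}}n_k(t)\leq C/(\ln L-1)$. By Lemma~\ref{Lp}, the functions $n_k^p$ are uniformly integrable on $Q_T$. Vitali's theorem then gives $n_k\to n$ in $L^p(Q_T)$. Since $p\geq\frac43$, the convergence in $L^2(0,T;L^{6/5})$ follows by applying $\|v\|_{6/5}^2\leq\|v\|_1^{2/3}\|v\|_{4/3}^{4/3}$ to $v=n_k-n$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Take the subsequence of Lemma~\ref{compact} and fix $T>0$. By Lemma~\ref{bounds},
\begin{gather*}
n_k^{\frac m2}\rightharpoonup n^{\frac m2}\ \text{ in }L^2(0,T;W^{1,2}),\qquad u_k\rightharpoonup u\ \text{ in }L^2(0,T;W^{1,2}_{0,\sigma}),\\
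c_k\rightharpoonup c\quad\text{and}\quad c_k^{\frac14}\rightharpoonup c^{\frac14}\ \text{ in }L^4(0,T;W^{1,4}),
\end{gather*}
where the limits are identified by the a.e.\ convergence. This proves the asserted regularity.

Put $\beta(s)=\frac2ms^{1-m/2}D(s)$ and $\beta(0)=0$. Then $\beta$ is continuous, $\beta(s)\leq Cs^{m/2}$ and $B(s)\leq Cs^m$. By \eqref{F}, $F_k(n_k)\to n$ and $n_kF_k'(n_k)\to n$ a.e., and both are at most $2n_k$. Since $n_k\to n$ in $L^p(Q_T)$ and $p\geq\max\{m,\frac43\}$, Vitali's theorem gives
\begin{gather*}
\beta(n_k)\to\beta(n)\ \text{ in }L^2(Q_T),\qquad n_kF_k'(n_k)\chi(c_k)\to n\chi(c)\ \text{ in }L^{\frac43}(Q_T),\\
B(n_k)\to B(n)\quad\text{and}\quad F_k(n_k)f(c_k)\to nf(c)\ \text{ in }L^1(Q_T).
\end{gather*}
Pairing strong with weak convergence, we obtain, weakly in $L^1(Q_T)$,
\begin{gather*}
\nabla B(n_k)=\beta(n_k)\nabla n_k^{\frac m2}\rightharpoonup\beta(n)\nabla n^{\frac m2},\qquad n_kF_k'(n_k)\chi(c_k)\nabla c_k\rightharpoonup n\chi(c)\nabla c,\\
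n_ku_k\rightharpoonup nu,\qquad c_ku_k\rightharpoonup cu.
\end{gather*}
For $n_ku_k$ we used $u_k\rightharpoonup u$ in $L^2(0,T;L^6)$. The first limit equals $\nabla B(n)$, because $B(n_k)\to B(n)$. Moreover, $u_k\otimes u_k\to u\otimes u$ in $L^1(0,T;L^2)$.

Now test the equations of \eqref{R} by $\phi_1$, $\phi_2$ and $\Pk\phi_3$. The initial data converge in $L^1(\Omega)$, and $\Pk\phi_3\to\phi_3$ in $C^1([0,T];V)$. Letting $k\to\infty$ gives the three identities of Definition~\ref{weak}.
\end{proof}

\begin{rem}\label{product}
The proof shows that $\nabla B(n)=\beta(n)\nabla n^{m/2}$. So the diffusive flux vanishes on $\{n=0\}$, and on $\{n>0\}$ it is the pointwise product of $D(n)$ and $\nabla n:=\frac2mn^{1-m/2}\nabla n^{m/2}$. If $m\leq2$, then $n_k^{1-m/2}$ converges in $L^2(Q_T)$, since $0\leq2-m\leq p$. In that case $n\in L^1(0,T;W^{1,1})$, and the last expression is its weak gradient.
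\end{rem}

\end{document}
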